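# Canonical ensemble of two interacting Bose gases: an exact stochastic field for their interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real stochastic field whose probability law equals the quantum statistics of the interference signal of two Bose gases in the canonical ensemble. It is exact for every contact repulsion, temperature, trap and tunnel coupling, in the 1D continuum and on lattices of any dimension. There is no cutoff and no sign problem: the world lines of the two gases are joined into loops where they meet, and each loop receives a random sign. For independent gases with separately fixed atom numbers, we obtain the coherence functions of all orders and a bounded estimator for the full contrast distribution, shot noise included. We also prove that the field can be sampled in polynomial time.

---

Matter-wave interference turns the phase fluctuations of an ultracold gas into a signal that is recorded shot by shot. Entire probability distributions have been measured in this way, for independent 1D gases [1], for tunnel-coupled 1D gases [2] and for 2D gases [3].

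Heller and Strunz [4] computed the contrast distribution from a stochastic matter field equation for the canonical ensemble, later simplified by Hauptmann and Strunz [5]. That equation is exact for the ideal gas, while interactions enter through a mean-field term with no error estimate. Here we give a stochastic description of interference that stays exact when the atoms interact.

A better drift or noise term cannot achieve this. An ensemble of c-number fields at fixed $N$ is a mixture of product states $u^{\otimes N}$, so it obeys
$$\langle\hat\psi^{\dagger2}\hat\psi^2\rangle=N(N-1)\,\mathbb E|u|^4\ge(1-1/N)\langle\hat\psi^\dagger\hat\psi\rangle^2 .$$
A cold repulsive 1D gas violates this inequality [6]. We therefore represent the interference signal itself by a stochastic field.

Contrast distributions of interacting gases have been derived from Luttinger liquid theory [7,8], from a classical phase model [9] and from an effective low-energy action [10]. Formally exact canonical methods use pairs of stochastic wave functions [11] or complex Langevin equations [12]. They involve complex weights or actions and carry no general guarantee on their cost. Path integral Monte Carlo [13] has positive weights, but what it samples directly is the well in which each atom sits, and this observable does not commute with the interference signal. The closest method in spirit is the Bell-basis Monte Carlo of Tarabunga and Ding [14], which samples two-copy measurements of Ising-type spin models. We know of no earlier method that gives the interference statistics of the microscopic Bose Hamiltonian with guaranteed error and polynomial cost at all couplings and temperatures.

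Two sets of ideas are borrowed. Our loops reverse their direction in imaginary time, as do the loops used for quantum spins [15]. Superimposing two copies is familiar from Ginibre's inequalities [16] and from double dimers [17]. For the cost estimate we generate world lines with the permanent algorithm of Jerrum, Sinclair and Vigoda [18]; related reductions to matchings appear in [19,20]. Our contribution is the exact passage from the world lines of interacting bosons to the outcomes of an interference measurement.

We consider $N$ bosons at $\beta=1/kT$ in two identical wells $c=1,2$, with Hamiltonian ($\hbar=1$)
$$
\hat H=\sum_{c=1,2}\int dx\Big(\hat\psi_c^\dagger h\hat\psi_c+\frac g2\hat\psi_c^{\dagger2}\hat\psi_c^2\Big)-\kappa\int dx\,\hat X(x),\qquad
\hat X=\hat\psi_1^\dagger\hat\psi_2+\hat\psi_2^\dagger\hat\psi_1 ,\tag{1}
$$
where $g,\kappa\ge0$. In the continuum, $h=-\partial_x^2+V(x)$ on a line or ring, with $V$ continuous and bounded below and $\mathrm{tr}\,e^{-\beta h}<\infty$. On a finite lattice of any dimension, $h$ is any real symmetric matrix with nonpositive off-diagonal entries. Integrals are then sums and $\delta$ is the Kronecker symbol.

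The interference field $\hat X(x)$ is the density difference between the modes $(\hat\psi_1\pm\hat\psi_2)/\sqrt2$. Together with the total density $\hat\varrho(x)$, these operators form a commuting family and have a joint probability distribution.

The stochastic field is generated in four steps.

1. Draw world lines $(x_j(\tau),c_j(\tau))$, $0\le\tau\le\beta$, closed up to a permutation, from the usual positive Feynman–Kac measure of (1).

2. For each pair $i<j$, place *marks* as a Poisson process with intensity
$$g\,\delta\big(x_i(\tau)-x_j(\tau)\big)\,\mathbf 1\big[c_i(\tau)\ne c_j(\tau)\big]\,d\tau .\tag{2}$$
In the continuum, $\delta(\cdot)\,d\tau$ is the local time measure, so the number of marks is finite. The marks sit on pairs of atoms that do *not* interact.

3. Follow a world line. At a mark, change to the partner line and reverse the direction of time. Identify $\tau=\beta$ with $\tau=0$ through the permutation. This decomposes the configuration into closed loops $\ell$ of total duration $|\ell|$.

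4. Give the loops independent signs $s_\ell$. With $\ell(j)$ the loop through atom $j$ at $\tau=0$, set
$$
X(x)=\sum_{j=1}^N s_{\ell(j)}\,\delta\big(x-x_j(0)\big),\qquad
\mathrm{Prob}(s_\ell=\pm1)=\frac{e^{\pm\kappa|\ell|}}{2\cosh\kappa|\ell|},\tag{3}
$$
and $\varrho(x)=\sum_j\delta(x-x_j(0))$.

To state the results, let $M(x)$ be a bounded $2\times2$ matrix function acting on the well index, and put $\hat M=\bigotimes_jM(x_j)$. Let $T_\ell(M)$ be the ordered product of the following matrices along $\ell$:

- $e^{\kappa u\sigma_x}$ for each stretch of duration $u$;
- $\sigma_x$ for each turn;
- $M(x_j(0))$ for each passage through $\tau=0$, transposed if the passage is backward in time.

We write $\mathbb E$ for the mean over the construction and $\langle\cdot\rangle$ for the canonical expectation value of (1).

**Theorem 1.** *The pair $(X,\varrho)$ has exactly the joint distribution of $(\hat X,\hat\varrho)$. More generally,*
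$$
\langle\hat M\rangle=\mathbb E\prod_\ell\frac{\mathrm{tr}\,T_\ell(M)}{2\cosh\kappa|\ell|}.\tag{4}
$$

In (1) only the total atom number is fixed. The setting of [4] is a product of two canonical states with $n$ atoms each, whose expectation values we denote by $\langle\cdot\rangle_{n,n}$. For this case take $\kappa=0$ and $N=2n$, and define
$$
\Phi(M)=\frac1{N+1}\sum_{r=0}^N\prod_\ell\tfrac12\,\mathrm{tr}\,T_\ell\big(M\,e^{i\pi r\sigma_z/(N+1)}\big).
$$

**Theorem 2.** *One has*
$$
\langle\hat M\rangle_{n,n}=\frac{\mathbb E\,\Phi(M)}{\mathbb E\,\Phi(1)},\qquad \mathbb E\,\Phi(1)\ge\frac1{(n+1)^2},\tag{5}
$$
*and $|\Phi(M)|\le1$ whenever $\|M(x)\|\le1$ for all $x$.*

For such $M$, accuracy $\epsilon$ therefore takes $O(n^4/\epsilon^2)$ independent configurations, whatever the trap, coupling or temperature.

**Theorem 3.** *On a lattice with $S$ sites, $(X,\varrho)$ can be sampled to total variation distance $\epsilon$ in time polynomial in $N$, $S$, $\beta(\|h\|+g+\kappa)$, $1/\epsilon$ and the input length. On a continuum ring of unit length with a Lipschitz trap $V$, the same holds with a polynomial in $N,\beta,1/\beta,g,\kappa,\sup|V|,\sup|V'|$ and $1/\epsilon$. Within these bounds, (5) can be estimated to accuracy $\epsilon$, with probability at least $3/4$, for $\|M\|\le1$.*

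In the continuum we assume that values of $V$ and interval averages of $M$ can be evaluated efficiently. The proofs come next, followed by a check and the applications.

*Proof of Theorem 1.* Let $\mathbb W$ be the unnormalized world-line measure of $N$ ideal bosons with one-particle energy $h$ and no well index. Decorate every pair with Poisson marks of intensity $g\,\delta(x_i-x_j)\,d\tau$. The total mass of $\mathbb W$ is the ideal partition function, which is finite.

For given histories $c_j(\tau)$, the Feynman–Kac factor of the interaction is
$$
\exp\Big(-g\sum_{i<j}\int_0^\beta\delta(x_i-x_j)\,\mathbf 1[c_i=c_j]\,d\tau\Big).
$$
This is the probability that every mark joins atoms in different wells. Conditioned on that event, the marks are Poisson with intensity (2). Summing over the histories $c_j$ therefore gives
$$
\mathrm{tr}\,[e^{-\beta\hat H}\hat M]=\int\mathbb W(d\omega)\,C_M(\omega).\tag{6}
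$$
Here $C_M$ is the contraction over well indices of a matrix $e^{\kappa u\sigma_x}$ on each stretch, a matrix $M(x_j(0))$ for each atom at $\tau=0$, and the projector
$$Q=|12\rangle\langle12|+|21\rangle\langle21|$$
at each mark. The integral converges because $|C_M|\le(2e^{\kappa\beta}\sup\|M\|)^N$. Steps 1 and 2 produce $\omega$ with law $C_1\mathbb W/Z$, where $Z=\mathrm{tr}\,e^{-\beta\hat H}$.

At a mark, the two atoms have the same position. Exchange their continuations after the mark, including all later marks, and adjust the final permutation accordingly. This operation preserves $\mathbb W$: the marked ideal gas is a Markov process that is symmetric in the labels, and all permutations have equal weight. It also preserves the loops, which join the two incoming stretches to each other and the two outgoing stretches to each other.

For a configuration with $k$ marks, we may thus average over the $2^k$ ways of routing the labels. This remains valid when the integrand is multiplied by any function of the loops. The average replaces each $Q$ by
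$$
\tfrac12(1+\mathrm{swap})\,Q=\tfrac12|\Omega\rangle\langle\Omega|,\qquad|\Omega\rangle=|12\rangle+|21\rangle .\tag{7}
$$
This operator has rank one, and $\Omega_{cc'}=(\sigma_x)_{cc'}$. The contraction therefore factorizes over the loops, and $C_M$ is replaced by
$$
2^{-k}\prod_\ell\mathrm{tr}\,T_\ell(M).\tag{8}
$$
A closed loop turns an even number of times, so $\mathrm{tr}\,T_\ell(1)=2\cosh\kappa|\ell|$. The law of the loops is given by (8) with $M=1$, and (4) follows from (6).

Finally choose $M(x)=\exp[iu(x)+iv(x)\sigma_x]$ with real $u,v$. The left side of (4) is $\langle\exp i\int(u\hat\varrho+v\hat X)\rangle$. On the right, all matrices commute. Taking each trace in the eigenbasis of $\sigma_x$ gives the sum over $s_\ell$ with the probabilities (3), so the right side is $\mathbb E\exp i\int(u\varrho+vX)$. The characteristic functionals agree. ∎

*Proof of Theorem 2.* The projector onto $N_1=N_2$ is
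$$\hat\Pi=\frac1{N+1}\sum_{r=0}^Ne^{i\pi r(\hat N_1-\hat N_2)/(N+1)}.$$
Hence (4) gives $\mathbb E\,\Phi(M)=\langle\hat M\hat\Pi\rangle$, which proves the identity in (5). If $\|M\|\le1$, each $T_\ell$ is a product of contractions, so $|\Phi(M)|\le1$.

Let $Z_n$ be the partition function of a single gas. It remains to show that
$$
\sum_{k=-n}^nZ_{n+k}Z_{n-k}\le(n+1)^2Z_n^2 ,\tag{9}
$$
since the left side is $Z$ and $\mathbb E\,\Phi(1)=Z_n^2/Z$.

Cut the loops at $\tau=0$. This leaves $N$ arcs and possibly some uncut loops. A *colouring* assigns well indices along the arcs and uncut loops so that the index changes at each turn and nowhere else. A *defect* is a cut point whose two sides carry different indices. The imbalance $N_1-N_2$ of a colouring is constant on $0<\tau<\beta$, and we call the colouring *balanced* if the imbalance is zero.

Let $a$ count the colourings without defects. Let $b_0$ and $b_2$ count the balanced colourings with no defects and with exactly two. By (8), their integrals against $2^{-k}\mathbb W$ are, respectively,
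$$
Z,\qquad \mathrm{tr}[\hat\Pi e^{-\beta\hat H}]=Z_n^2,\qquad \mathrm{tr}[\hat\Pi e^{-\beta\hat H}\hat\Sigma].
$$
Here $\hat\Sigma=\sum_{i\ne j}\sigma_+^{(i)}\sigma_-^{(j)}$ with $\sigma_+=\sigma_-^\dagger=|1\rangle\langle2|$. It is the coefficient of $uv$ in $\hat M$ for $M=1+u\sigma_++v\sigma_-$. Conservation of the imbalance forces two defects to be of opposite types, so $\hat\Sigma$ counts each such colouring once.

We claim that $a\le Nb_0+b_2$. List the arcs loop by loop, in cyclic order within each loop. Take a colouring without defects and exchange $1\leftrightarrow2$ on the first $j$ arcs. As $j$ runs from $0$ to $N$, the imbalance passes from its initial even value to the negative of that value, in steps of $0$ or $\pm2$. It thus vanishes for a first $j\le N-1$.

At that $j$ at most one loop is partly exchanged, so the new colouring has either no defects or two. The new colouring and $j$ together determine the old one. If there are two defects, their positions determine $j$. Otherwise there are at most $N$ choices of $j$. This proves the claim.

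In terms of the total pseudospin, $\hat\Sigma=\hat S_+\hat S_--\hat N_1$. On the balanced subspace it is therefore at most $n(n+1)-n=n^2$. Since $\hat\Pi e^{-\beta\hat H}\ge0$, we obtain $Z\le(2n+n^2)Z_n^2$ for $n\ge1$, which implies (9). ∎

*Proof of Theorem 3.* We treat the lattice first and bound each error by $O(\epsilon)$.

*(a) Time slices.* Two Gibbs states on the same space satisfy
$$\|\rho-\rho'\|_1\le\beta\|H-H'\|.$$
Indeed, their two relative entropies add up to $\beta\,\mathrm{tr}[(H'-H)(\rho-\rho')]$, and by Pinsker's inequality this is at least $\|\rho-\rho'\|_1^2$. In particular we may assume $g\ge\epsilon/(\beta N^2)$.

Put $\Lambda=N(\|h\|+\kappa)+N^2g$. Take $K\ge2$ slices of width $\Delta=\beta/K$, with $\Delta\Lambda$ small, and let
$$
m=\lceil1/(g\Delta)\rceil,\qquad B=(1-\Delta h/2)\otimes(1+\Delta\kappa\sigma_x/2).
$$
The matrix $B$ is symmetric with nonnegative entries.

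Let each atom choose one of $m$ *slots* uniformly at random. Let the diagonal operator $D$ be the probability that no two atoms agree in site, well and slot. If $\nu$ pairs agree in site and well, inclusion–exclusion gives $D=1-\nu/m+O(\nu^2/m^2)$. Also $|1/m-g\Delta|\le(g\Delta)^2$. Hence
$$
\mathcal T:=B^{\otimes N}DB^{\otimes N}=1-\Delta\hat H+O(\Delta^2\Lambda^2),\qquad\mathcal T\ge0 .
$$
Thus $\mathcal T^K=e^{-\beta H'}$ with $\|H'-\hat H\|=O(\Delta\Lambda^2)$. A value $K=O((1+\beta\Lambda)^2/\epsilon)$ suffices, and $m$ is then polynomially bounded.

The proofs of Theorems 1 and 2 apply to $\mathcal T^K$. Now $\mathbb W$ describes sliced ideal paths with independent slots, and a mark is a pair sharing site and slot in some slice. Such a pair again carries the factor $Q$. Three atoms sharing site and slot have weight zero, because two of them must be in the same well. The coupling $\kappa$ is replaced by $\kappa'$, where $\tanh(\kappa'\Delta/2)=\kappa\Delta/2$. The proof of (9) uses only that the one-particle step is symmetric and entrywise nonnegative. It therefore holds in the sliced model for all atom numbers.

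*(b) World lines.* Form a matrix $\mathcal A$ of size $d=2SmK$, indexed by site, well, slot and slice. Its diagonal entries are $1$. Its entries from each slice to the next, cyclically, are $(B^2)_{xc,x'c'}/m$, with an extra factor $z>0$ from the last slice to the first. All other entries vanish.

A permutation of nonzero weight is exactly a family of sliced world lines with admissible slots, the unused slots being its fixed points. The weights agree as well, so
$$
\mathrm{per}\,\mathcal A=\sum_{N'=0}^{N_*}z^{N'}\tilde Z_{N'},\qquad N_*=2Sm\ge N,
$$
where $\tilde Z_{N'}$ is the trace of $\mathcal T^K$ for $N'$ bosons.

We use the following result of [18]. For a nonnegative rational matrix with positive permanent, a permutation $\pi$ can be drawn with probability proportional to $\prod_i\mathcal A_{i\pi(i)}$, up to total variation distance $\epsilon'$, in time polynomial in the input length and $1/\epsilon'$. The positions at $\tau=0$, which lie between two factors $B$, are then drawn from their explicit conditional law.

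*(c) Fixing the atom number.* Regard the double well as a single lattice gas and apply (9) to two copies of it. With $f(N')=\ln\tilde Z_{N'}$ and $\gamma=\ln(N_*+1)$, this gives
$$
f(N')\ge\tfrac12\big[f(N'+k)+f(N'-k)\big]-\gamma .
$$
We now use a standard argument for approximate concavity [21]. On any integer interval, subtract the chord from $f$, and let $-b$ be the minimum of the difference, attained at $N'$. Choosing $k$ as the distance to the nearer endpoint gives $-b\ge-b/2-\gamma$, so $b\le2\gamma$. Hence $f$ lies within $2\gamma$ of its concave envelope. If $-\ln z$ is a slope of the envelope at $N$, the outcome $N'=N$ has probability at least $(N_*+1)^{-3}$.

Static world lines give $\tilde Z_{N'}\ge(4m)^{-d}$. Bounding the permanent by the product of its row sums gives $\tilde Z_{N'}\le(CS)^d$ with a constant $C$. The required $|\ln z|$ is therefore polynomially bounded.

Draw $z$ uniformly from the powers of $1+1/N_*$ in this range, draw a permutation, and repeat until $N'=N$. One of these values of $z$ has success probability at least $e^{-1}(N_*+1)^{-3}$, so polynomially many trials suffice. Conditioned on $N'=N$, the target law does not depend on $z$. Taking $\epsilon'$ equal to $\epsilon$ times the lower bound on the overall success probability, and applying steps 3 and 4, proves the sampling claim on the lattice.

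*(d) Continuum.* Shift $V$ so that $V\ge\kappa+1$. The energy form $q$ then dominates the kinetic energy plus the squared norm. We compare with the lattice model of spacing $a$, which has the discrete Laplacian, the grid values of $V$ and the coupling $g/a$. Its wave functions are regarded as step functions. Below, $P$ denotes polynomials in the parameters of the theorem, independent of $a$ and $\epsilon$.

Cell averaging maps continuum functions to lattice functions, and multilinear interpolation maps back. Both maps preserve Bose symmetry and do not increase the kinetic energy. For either map $\phi\mapsto\phi'$ one has $\|\phi'-\phi\|\le a\sqrt{Nq(\phi)}$.

Let $\chi$ be the indicator that $x_i$ and $x_j$ lie in the same cell. For a continuum function $\Psi$, integrating $\partial_i\Psi$ within that cell gives
$$
\Big|\,\big\|\Psi|_{x_i=x_j}\big\|-a^{-1/2}\|\chi\Psi\|\,\Big|\le\sqrt a\,\|\partial_i\Psi\| .
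$$
The square roots of the contact energies of $\phi$ and $\phi'$ therefore differ by at most $P\sqrt{a\,q(\phi)}$. The trap and tunnel energies differ by at most $Pa\,q(\phi)$. In both directions, the form $q'$ of the other model thus obeys
$$
q'(\phi')\le(1+P\sqrt a)\,q(\phi).
$$

Restrict either map to the spectral subspace $H\le E$, with $E\ge1$ and $a$ small. Its polar decomposition gives an isometry $U$ that differs from the inclusion by at most $Pa\sqrt E$ and satisfies
$$U^\dagger H'U\le H+\eta,\qquad\eta=P\sqrt a\,E^2 ,$$
where $H'$ is the Hamiltonian of the other model.

In both models $Z\ge e^{-P}$, by a constant trial function, and $\mathrm{tr}\,e^{-\beta H/2}\le e^P$, by comparison with free particles. Energies above $E$ thus have total weight at most $e^{P-\beta E/2}$. This is below $\epsilon^2$ for a polynomially bounded $E$.

Let $\rho_E$ be the normalized truncated Gibbs state, and let $F$ and $F'$ be the two free energies. The trial state $U\rho_EU^\dagger$ has free energy at most $F+\eta+2\epsilon^2/\beta$ in the other model. The opposite map gives $F\le F'+\eta+2\epsilon^2/\beta$. The relative entropy of the trial state with respect to the other Gibbs state is therefore at most $2\beta\eta+4\epsilon^2$. By Pinsker's inequality, a polynomially large $1/a$ brings the two Gibbs states within trace distance $O(\epsilon)$. We sample the lattice model and place each atom uniformly in its cell.

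Finally, $\hat M\hat\Pi$ and $\Phi(M)$ are both bounded by one. Running the above with $\epsilon/(n+1)^2$ in place of $\epsilon$ and using Theorem 2 proves the last claim. ∎

As a check, take two atoms on a single site, with $\kappa=0$ and $w=e^{-\beta g}$. The states $|2,0\rangle$ and $|0,2\rangle$ have weight $w$ each and yield $\hat X=0$ with probability $1/2$. The state $|1,1\rangle$ has weight $1$ and never yields $\hat X=0$, by the Hong–Ou–Mandel effect. Hence $\mathrm{Prob}(\hat X=0)=w/(1+2w)$.

In our construction, $X=0$ requires the two atoms to lie on different loops. This happens for equal wells without exchange, with total weight $w$, and for different wells without a mark, again with weight $w$. The signs then differ with probability $1/2$, which gives the same result. The marks thus reproduce destructive interference with positive probabilities alone.

Our first application is to the coherence functions of a single canonical gas,
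$$G_k(\mathbf x;\mathbf y)=\langle\hat\psi^\dagger(x_1)\cdots\hat\psi^\dagger(x_k)\hat\psi(y_k)\cdots\hat\psi(y_1)\rangle_n .$$
They are nonnegative by the Feynman–Kac formula. For $M=1+u(x)\sigma_++v(x)\sigma_-$, the operator $\hat M$ is the normally ordered exponential of $\int(u\hat\psi_1^\dagger\hat\psi_2+v\hat\psi_2^\dagger\hat\psi_1)$. Equation (5) then reads
$$
\sum_{k}\frac1{k!^2}\int d\mathbf x\,d\mathbf y\;G_k(\mathbf x;\mathbf y)^2\prod_{i=1}^ku(x_i)v(y_i)=\frac{\mathbb E\,\Phi(M)}{\mathbb E\,\Phi(1)} .\tag{10}
$$
One ensemble of loops thus determines every $G_k$ exactly. Taking $u=v=t$ on a window of length $L$ and zero elsewhere generates the normally ordered moments of $|\hat A(L)|^2$, where $\hat A(L)=\int_L\hat\psi_1^\dagger\hat\psi_2$. These are the moments that define the contrast distribution $W(\alpha)$ in [4,7].

Reconstructing a distribution from moments is poorly conditioned, and the measured distribution can be obtained without doing so. With ideal detection after transverse expansion, each atom is found at a fringe phase $\varphi$ according to the operator-valued measure
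$$(1+\sigma_x\cos\varphi+\sigma_y\sin\varphi)\,\frac{d\varphi}{2\pi}.$$
The recorded amplitude, which includes shot noise, is $A=\sum_je^{i\varphi_j}$, summed over the window.

The mean of $e^{it\,\mathrm{Re}A}$ is $\langle\hat M\rangle$, with $M=J_0(t)+iJ_1(t)\sigma_x$ in the window and $M=1$ outside. Here $J_0$ and $J_1$ are Bessel functions, and $\|M\|\le1$. For $\kappa=0$ the state is invariant under rotations of the relative phase, so the law of $A$ is rotation invariant. If $\nu_\ell$ is the number of atoms of loop $\ell$ in the window at $\tau=0$, equation (4) gives
$$
\zeta(t):=\big\langle J_0(t|A|)\big\rangle=\mathbb E\prod_\ell\mathrm{Re}\Big(\big[J_0(t)+iJ_1(t)\big]^{\nu_\ell}\Big).\tag{11}
$$
For separately fixed atom numbers one inserts the same $M$ into (5).

Smoothed by a Gaussian of width $s$, the density of $A$ in the complex plane at radius $r$ is
$$
\frac1{2\pi}\int_0^\infty\zeta(t)\,J_0(tr)\,e^{-s^2t^2/2}\,t\,dt .\tag{12}
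$$
Drawing $t$ from the density $s^2te^{-s^2t^2/2}$ gives an estimator bounded by $1/(2\pi s^2)$. With separately fixed numbers the bound grows by at most $(n+1)^2$. Since $|A|\le N$, Theorem 3 yields the entire contrast distribution at any inverse polynomial resolution in polynomial time.

The field also gives an exact statement about the dependence on the window. For $\kappa=0$ in the ensemble (1), $\int_L\hat X$ is distributed as $\sum_\ell s_\ell\nu_\ell$ with fair signs. For any convex function $F$, the sign average of $F(\sum_\ell s_\ell\nu_\ell)$ is even and convex in each $\nu_\ell$, and hence nondecreasing for $\nu_\ell\ge0$. Therefore $\langle F(\int_L\hat X)\rangle$ never decreases when the window is enlarged, at any coupling and temperature.

In conclusion, the field (3) reproduces the interference statistics of two canonical Bose gases exactly for all $g\ge0$, where the stochastic matter field equation does so only for $g=0$. Steps 2–4 can be applied to the output of an existing world-line simulation. They give the coherence functions of all orders and the full contrast distribution. The method needs identical wells, contact repulsion and no rotation or magnetic flux. Like the definition of $\hat A(L)$ in [4], it neglects longitudinal motion during expansion. It does not produce single shots of density ripples or of the condensate number. The polynomial in Theorem 3 has high degree, and we make no claim about practical running times.
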